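\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fk}{\mathfrak{k}}

\begin{document}

\title{The Quantum Observables of the Closed String}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dirac's programme gives gauge invariant states for the closed bosonic string in
any dimension, but leaves open whether the algebra of observables survives
quantization. Meusburger and Rehren defined a quantum algebra for Pohlmeyer's
invariant charges. They showed that it has the correct classical limit if a
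generation hypothesis holds, which has remained unproved. Here the correspondence
is proved without any hypothesis, in every dimension $D\ge2$ and without gauge
fixing. Each classical invariant gets a quantum counterpart, given by a finite,
Lorentz covariant formula. There are three applications: the operator ordering in
the definition is forced, the abelian subalgebra of Pohlmeyer and Rehren stays
abelian, and the quantum algebra has a faithful Hermitian representation with
positive energy. The selection of the physical representations is not solved.
\end{abstract}

\section{The Classical Observables}

Two observables of the closed string can be written down at once, and the second
shows the pattern of all the others. Let the string move in Minkowski space of
dimension $D\ge2$, with metric $g=\mathrm{diag}(-1,1,\dots,1)$ and canonical
variables $q_\mu(\sigma)$, $p_\mu(\sigma)$, $0\le\sigma\le2\pi$. The
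combinations $u=p-q'$ and $\bar u=p+q'$ have vanishing brackets with each other,
and
\begin{equation}\label{uu}
 \{u_\mu(\sigma),u_\nu(\rho)\}=-2g_{\mu\nu}\,\delta'(\sigma-\rho),
\end{equation}
with the opposite sign for $\bar u$. The constraints are $u^2\approx0$ and
$\bar u^2\approx0$. The first generates the reparametrizations of the one-form
$u_\mu\dd\sigma$, and the second does not act on it. Now consider
\begin{equation}
 P_\mu=\int\!\dd\sigma\,u_\mu(\sigma),\qquad
 R_{\mu\nu}=\frac12\int_{\sigma>\rho}\!\dd\sigma\,\dd\rho\,
   \big(u_\mu(\sigma)u_\nu(\rho)-u_\nu(\sigma)u_\mu(\rho)\big).
\end{equation}
The total momentum $P_\mu$ is an observable. The tensor $R_{\mu\nu}$ is not,
because it depends on the point at which we cut the circle. Moving this point
changes it at the rate $u_\mu P_\nu-u_\nu P_\mu$. So the antisymmetrized product
$P_{[\kappa}R_{\mu\nu]}$ is an observable. It is the contribution of $u$ to the
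spin.

Going on to higher iterated integrals, one finds Pohlmeyer's \emph{invariant
charges}. Those of $u$ and $\bar u$, together with the boosts, locally determine
the world surface up to translations along $P$. Their Poisson algebra has
infinitely many polynomial relations. In a quantum theory each relation may pick
up ordering corrections, and nothing obvious makes these corrections observables.

Matschull's lectures on the Dirac programme end at this difficulty. They give
the physical states of the string, but not its quantum observables. Meusburger
and Rehren later constructed a quantum algebra of the invariants. To show that it
is large enough, they had to assume that the classical algebra is generated by
its quadratic elements. Our aim is to do without this assumption. We shall treat
$u$ only, as the results for $\bar u$ follow by reversing the sign of the bracket.

Let us first collect the classical facts. Take non-commuting letters
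$x^0,\dots,x^{D-1}$, which commute with all phase space functions and, later,
with all operators. For a word $w=\mu_1\dots\mu_n$, write
$x^w=x^{\mu_1}\cdots x^{\mu_n}$. The \emph{monodromy} is the formal series
\begin{equation}
 M=\sum_w M_w\,x^w,\qquad
 M_{\mu_1\dots\mu_n}=\int_{\sigma_1>\dots>\sigma_n}\!\dd^n\sigma\;
   u_{\mu_1}(\sigma_1)\cdots u_{\mu_n}(\sigma_n).
\end{equation}
All equations between such series are to be read coefficient by coefficient. By
the theorem of Chen and Ree, the logarithm of $M$ is a Lie series. Choosing a
homogeneous basis $f^A$ of the real free Lie algebra on the letters, we have
\begin{equation}
 X=\log M=R_A\,f^A(x)=\sum_w R_w\,x^w,\qquad R_\mu=P_\mu .
\end{equation}
Let $\fr$ be the real span of the $R_A$, and $\cS$ the algebra of complex
polynomials in them, regarded as independent variables. It has two gradings. The
\emph{rank} of $R_A$ is the degree of $f^A$, and ranks add up in products. The
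\emph{order} of a monomial is the number of its factors, including the $P$'s.

The $M_w$ are linearly independent even on the constraint surface. To see this,
take a basis $n_1,\dots,n_D$ of future null vectors, and let $u=\bar u$ be a sum
of bumps in these directions with disjoint supports. We can thus realize
$M=\exp(t_1n_{i_1}\!\cdot x)\cdots\exp(t_kn_{i_k}\!\cdot x)$ for all positive
$t_j$. In a linear relation between the $M_w$, the term proportional to
$t_1\cdots t_k$ shows that the coefficients of all words of length $k$ vanish. By
the Poincar\'e Birkhoff Witt (PBW) theorem, the rank $n$ part of $\cS$ has
dimension $D^n$. Hence the $M_w$ form a basis of $\cS$, and no non-zero element
of $\cS$ vanishes weakly.

To describe a shift of the cut, we introduce symbols $e_\mu$ of rank one and
order zero, which stand for the value of $u_\mu$ there. Put $e=e_\mu x^\mu$ and
$\cE_0=\bigoplus_\mu e_\mu\cS$. The shift acts as the derivation
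$\delta_0:\cS\to\cE_0$ with
\begin{equation}\label{d0}
 \delta_0X=[e,X],\qquad \delta_0M=[e,M].
\end{equation}
It preserves rank and order. The algebra of invariants is $\fh=\ker\delta_0$.

This map is easy to analyse. For $n\ge1$, identify the rank $n$ parts of both
$\cS$ and $\cE_0$ with the span of the words of length $n$, by
$M_{w\mu}\leftrightarrow w\mu\leftrightarrow M_we_\mu$. Then $\delta_0=\tau-1$,
where $\tau$ moves the first letter to the end. As $\tau^n=1$, the cyclic sums
form the kernel, and they also form a complement to the image. Let $\tr$ denote
the passage from words to cyclic words. We have found that
\begin{equation}\label{split}
 \fh=\langle\tr M\rangle,\qquad
 \cE_0=\im\delta_0\oplus\langle\tr(Me)\rangle ,
\end{equation}
where $\langle\cdots\rangle$ is the span of the coefficients. Moreover, the map
$G'=n^{-1}\sum_{j=0}^{n-1}j\tau^j$ from $\cE_0$ to $\cS$ obeys
$\delta_0G'=1-n^{-1}\sum_{j=0}^{n-1}\tau^j$, so that
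$\delta_0G'\delta_0=\delta_0$. Let $G$ be the part of $G'$ that preserves the
order. It is real, Lorentz covariant and rank preserving, and it still satisfies
\begin{equation}\label{G}
 \delta_0\,G\,\delta_0=\delta_0 .
\end{equation}

Finally we need the Poisson bracket. Let $\xi^\mu$ be a second set of letters,
commuting with the first, and put $\Omega=\xi_\mu x^\mu$. For a Lie polynomial
$f$, let $f'(x;v)$ be the derivative of $f(x+\epsilon v)$ at $\epsilon=0$. It is
a sum of iterated commutators of $x$'s with a single $v^\mu$. Define
\begin{equation}\label{beta}
 \beta f(\xi,x)=2\,[\Omega,f(x)]-2f'\big(\xi+x;[\Omega,x]\big).
\end{equation}
We quote the following result of Pohlmeyer and Rehren. The formula
\begin{equation}\label{bracket}
 \{X(\xi),X(x)\}=R_A\,\beta f^A(\xi,x)
\end{equation}
defines a Lie bracket on $\fr$, which lowers the rank by two. The $P_\mu$ are
central, and the $\frac12R_{\mu\nu}$ act as Lorentz generators on the $R_w$ of
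rank two and higher. Extended to $\cS$ by the Leibniz rule, this bracket closes
on $\fh$, and there it agrees with the canonical one.\footnote{Meusburger and
Rehren, Sect.~2.2, write the right hand side of \eqref{bracket} as
$X'(\xi+x;[\Omega,\xi-x])-[\Omega,X(\xi)-X(x)]$. This is the same, because
$f'(z;[\Omega,z])=[\Omega,f(z)]$ and $f(\xi+x)=f(\xi)+f(x)$. To check the sign,
note that \eqref{uu} and \eqref{bracket} both give
$\{\tr M(\xi),\tr M(x)\}=-2\tr M'(\xi+x;[\Omega,x])$, with the trace taken in
each alphabet.}

\section{Quantization}

As $\fr$ is a Lie algebra, there is no problem with quantizing $\cS$. Put
$h=\ii\hbar$, with $\hbar\ne0$ real, and let $\cU$ be the associative algebra
generated by Hermitian elements $R_A$ with $[R_A,R_B]=h\{R_A,R_B\}$. By PBW,
symmetric ordering is a linear bijection $s:\cS\to\cU$. Rank and order become
filtrations of $\cU$. The part of highest order of $s^{-1}a$ is called the
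\emph{symbol} of $a$. We shall use the abbreviations
\begin{equation}
 F^{\mu\nu}=[x^\mu,x^\nu],\qquad J^\mu=[x_\kappa,F^{\kappa\mu}].
\end{equation}
Note that $[x_\mu,J^\mu]=\frac12[F_{\mu\kappa},F^{\kappa\mu}]=0$.

Following Meusburger and Rehren, we adjoin Hermitian elements $e_\mu$. They
commute with each other and with all $R_w$ except those of rank two, for which
\begin{equation}\label{Xe}
 [R_{\mu\nu},e_\kappa]=-2h(g_{\nu\kappa}e_\mu-g_{\mu\kappa}e_\nu),
 \qquad\text{that is,}\qquad
 [X,e_\kappa]=2h\,F_\kappa{}^\mu e_\mu .
\end{equation}
Let $\cE=\bigoplus_\mu e_\mu\cU$. Symmetric ordering of all factors, including
$e_\mu$, gives a bijection $s:\cE_0\to\cE$. The second result that we quote is
their Proposition~1. It says that \eqref{Xe} is compatible with the Jacobi
identity, and that
\begin{equation}\label{delta}
 \delta X=\tfrac12\big(e_\mu[x^\mu,X]+[x^\mu,X]e_\mu\big)
         =e_\mu\big([x^\mu,X]+hJ^\mu\big)
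\end{equation}
extends to a derivation $\delta:\cU\to\cE$. The second form follows from the
first by \eqref{Xe}. The quantum observables are defined by
$\widehat\fh=\ker\delta$. They form an algebra closed under Hermitian
conjugation, and their symbols lie in $\fh$.

The open question is whether \emph{every} invariant occurs as a symbol. For
those of order two this was shown by Meusburger and Rehren. In general, one
starts with $s(Z)$ and tries to cancel $\delta s(Z)$ by terms of lower order. At
each step the remainder must lie in the image of $\delta_0$, and by \eqref{split}
there are as many possible obstructions as there are invariants. We are going to
prove that they all vanish.

\medskip\noindent\textbf{Theorem.} \emph{For every $D\ge2$ there is a linear
bijection $Z\mapsto\widehat Z$ from $\fh$ onto $\widehat\fh$, given by
\eqref{hat} below. It is Lorentz covariant and takes real invariants to Hermitian
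elements. If $Z$ is homogeneous in the order, then $Z$ is the symbol of
$\widehat Z$. For all $Y,Z\in\fh$,
\begin{equation}\label{star}
 \widehat Y\,\widehat Z=\widehat{YZ}+\frac{\ii\hbar}{2}\,\widehat{\{Y,Z\}}
   +\sum_{j\ge2}\hbar^j\,\widehat{B_j(Y,Z)} .
\end{equation}
The sum is finite. The $B_j(Y,Z)$ are invariants that do not depend on $\hbar$,
and $B_j$ lowers the total rank by $2j$ and the total order by $j$.}
\medskip

The idea is to find a linear equation that holds for everything in the image of
$\delta$, and whose classical limit describes the image of $\delta_0$ exactly.
Define operators $y^\mu$ on $\cU$ by
\begin{equation}
 \delta a=-e_\mu\,y^\mu a .
\end{equation}
They annihilate $1$, lower the rank, and do not raise the order. From now on we
also regard the $R_A$ as operators on $\cU$, acting by left multiplication. If we
insert \eqref{Xe} and \eqref{delta} into $\delta(Xa)=(\delta X)a+X\delta a$ and
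move the $e$'s to the left, we get
\begin{equation}\label{Xy}
 [X,y^\mu]=[x^\mu,X]+hJ^\mu-2h\,F_\kappa{}^\mu\,y^\kappa .
\end{equation}
Now substitute the $y$'s for the letters in $X$, keeping the $R$'s on the left,
and add a correction:
\begin{equation}\label{C}
 C=R_A\,f^A(y)+h\,y_\mu y^\mu .
\end{equation}
On a given element of $\cU$ only finitely many terms contribute, because each $y$
lowers the rank. The same will be true of the sums below, for each word in $x$.
\emph{We claim that $C=0$.} Since $C$ annihilates $1$, it is enough to show that
it commutes with all left multiplications, which means $[X,C]=0$.

The $y$'s commute with the $x$'s, so they can be substituted for the $\xi$'s in
\eqref{beta}. With $z=y+x$ and $\Omega=y_\kappa x^\kappa$, equation \eqref{Xy}
reads
\begin{equation}
 [X,z^\mu]=hJ^\mu-2h[\Omega,x^\mu].
\end{equation}
For a Lie polynomial $f$, the Leibniz rule therefore gives
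$[X,f(z)]=hf'(z;J)-2hf'(z;[\Omega,x])$. Here $f(z)=f(y)+f(x)$, and
$f'(z;J)=f'(x;J)$ because commutators of $x$'s commute with $y$. Using
\eqref{beta} for the last term, we find
\begin{equation}\label{Xf}
 [X,f(y)]=[f(x),X]+hf'(x;J)+h\,\beta f(y,x)-2h\,[x^\kappa,f(x)]\,y_\kappa .
\end{equation}
On the other hand, \eqref{bracket} says that
$[X,R_A]f^A(y)=-hR_A\,\beta f^A(y,x)$. In the commutator of $X$ with the first
term of $C$, the two $\beta$ terms cancel, and what remains is
\begin{equation}\label{step1}
 [X,R_Af^A(y)]=R_A[f^A(x),X]+hX'(x;J)-2h\,[x^\kappa,X]\,y_\kappa .
\end{equation}

The first term on the right would vanish for commuting $R$'s. In $\cU$ it is
\begin{equation}\label{step2}
 R_AR_B\,[f^A(x),f^B(x)]=[R_A,R_B]\,f^A(x)f^B(x)=hR_A\,m(\beta f^A),
\end{equation}
where $m$ is the linear map that sends $\xi^vx^w$ to $x^vx^w$. This map turns a
commutator with $\xi^\mu+x^\mu$ into a commutator with $x^\mu$. It follows that
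$m\,f'(\xi+x;v)=f'(x;mv)$. We also have
\begin{align}
 2m[\Omega,x^\mu]&=2x_\kappa F^{\kappa\mu}=J^\mu+[x^2,x^\mu],\nonumber\\
 2m[\Omega,f]&=2x_\kappa[x^\kappa,f]=[x_\kappa,[x^\kappa,f]]+[x^2,f],
\end{align}
with $x^2=x_\kappa x^\kappa$. Since $f'(x;[x^2,x])=[x^2,f]$, we obtain
\begin{equation}
 m(\beta f)=[x_\kappa,[x^\kappa,f]]-f'(x;J).
\end{equation}
Inserting this into \eqref{step2} and \eqref{step1} gives
\begin{equation}\label{first}
 [X,R_Af^A(y)]=h\,[x_\kappa,[x^\kappa,X]]-2h\,[x^\kappa,X]\,y_\kappa .
\end{equation}

For the second term of $C$, let $V^\mu$ be the right hand side of \eqref{Xy}.
Then $[X,y_\mu y^\mu]=2V^\mu y_\mu-[V^\mu,y_\mu]$. Using \eqref{Xy} once more,
together with $[x_\mu,J^\mu]=0$ and $[x^\mu,F_{\kappa\mu}]=-J_\kappa$, we get
\begin{align}
 2V^\mu y_\mu&=2[x^\mu,X]\,y_\mu+2hJ^\mu y_\mu
      -4hF_{\kappa\mu}y^\kappa y^\mu,\nonumber\\
 [V^\mu,y_\mu]&=[x^\mu,[x_\mu,X]]+2hJ^\mu y_\mu
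      -4hF_{\kappa\mu}y^\kappa y^\mu .
\end{align}
So $[X,hy_\mu y^\mu]$ is exactly the negative of \eqref{first}, and $C=0$ is
proved. No trace $g^\mu{}_\mu$ has appeared, which is why there is no condition
on the dimension.

Every term of $C$ ends with a $y$, so that $C$ factorizes through $\delta$.
Define $N:\cE\to\cU$ by
\begin{equation}
 N(e_\mu b^\mu)=\sum_w R_{w\mu}\,y^w\,b^\mu+h\,y_\mu b^\mu ,
\end{equation}
where the sum includes the empty word. Then $N\delta=-C=0$. This is the linear
equation we were looking for, and it remains to find its classical limit. The map
$N$ raises the order by at most one. On symbols it acts as
\begin{equation}
 N_0(e_\mu b^\mu)=\sum_w R_{w\mu}\,y_0^w\,b^\mu ,
\end{equation}
where $\delta_0=-e_\mu y_0^\mu$, so that $y_0^\mu M=[M,x^\mu]$ by \eqref{d0}. The
highest order of $N\delta=0$ is $N_0\delta_0=0$.

Let us evaluate $N_0$ on the complement in \eqref{split}. By the cyclic property
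of the trace,
\begin{equation}
 y_0^{\mu_1}\cdots y_0^{\mu_k}\tr(Mx^\mu)
 =\tr\big(M\,[x^{\mu_1},[\dots,[x^{\mu_k},x^\mu]\dots]]\big).
\end{equation}
The Dynkin Specht Wever theorem says that replacing each word of a Lie polynomial
by this nested commutator multiplies the polynomial by its degree. If $\theta$ is
the derivation that counts the letters, we therefore have
\begin{equation}
 N_0\tr(Me)=\tr(M\,\theta X)=\theta\tr M .
\end{equation}
So $N_0$ maps the coefficient of a cyclic word of length $n\ge1$ in $\tr(Me)$ to
$n$ times its coefficient in $\tr M$. The latter coefficients are linearly
independent. Hence $N_0$ is injective on the complement, and
\begin{equation}\label{exact}
 \ker N_0=\im\delta_0 .
\end{equation}

Now we can write down the quantum observables. Put $s^{-1}\delta s=\delta_0+\Delta$.
Each commutator produces a factor $h$ and lowers the rank by two and the order by
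one. Thus $\Delta=\sum_{j\ge1}h^j\delta_j$, where the $\delta_j$ are real and
lower the rank by $2j$ and the order by $j$. Since $\delta$ commutes with
Hermitian conjugation, $\Delta$ is real for all real $\hbar$, so only even $j$
occur. For $Z\in\fh$ define
\begin{equation}\label{hat}
 \widehat Z=s\,(1+G\Delta)^{-1}Z=s\sum_{j\ge0}(-G\Delta)^jZ .
\end{equation}
The sum terminates, because $G\Delta$ lowers the rank.

Why is $\delta\widehat Z=0$? Let $\phi=s^{-1}\widehat Z$, so that
$\phi=Z-G\Delta\phi$, and let
\begin{equation}
 b=s^{-1}\delta\widehat Z=(\delta_0+\Delta)\phi=(1-\delta_0G)\,\Delta\phi .
\end{equation}
By \eqref{G}, $\delta_0G$ is a projection onto $\im\delta_0$. It annihilates $b$,
and it preserves the order. If $b$ were not zero, $\delta_0G$ would therefore
annihilate its part $b_*\neq0$ of highest order. But $N\delta\widehat Z=0$ implies
$N_0b_*=0$. By \eqref{exact}, $b_*$ then lies in $\im\delta_0$, where $\delta_0G$
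is the identity. This is a contradiction, so $\widehat Z\in\widehat\fh$.

Conversely, if $s\phi\in\widehat\fh$, then $\Delta\phi=-\delta_0\phi$. So
$Z=(1+G\Delta)\phi=(1-G\delta_0)\phi$ lies in $\fh$ by \eqref{G}, and
$\widehat Z=s\phi$. Hence \eqref{hat} is a bijection, with inverse
$(1-G\delta_0)s^{-1}$. Covariance and Hermiticity are inherited from $s$, $G$ and
$\Delta$. The product $\widehat Y\widehat Z$ is the quantum counterpart of
\begin{equation}
 (1-G\delta_0)\,s^{-1}(\widehat Y\widehat Z).
\end{equation}
This is an invariant which depends polynomially on $\hbar$, and each power of
$\hbar$ lowers the rank by two and the order by one. Its first two terms follow
from $\widehat Z=s(Z+O(\hbar^2))$ and
$s(Y)s(Z)=s\big(YZ+\frac h2\{Y,Z\}+O(\hbar^2)\big)$. This gives \eqref{star} and
completes the proof.

In particular, the quantum corrections to any polynomial relation between
invariants are again invariants. Meusburger and Rehren state their principle of
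correspondence for the filtration by the \emph{degree}, which is rank minus order
minus one. Every power of $\hbar$ lowers this degree, so the theorem says that
the associated graded algebra of $\widehat\fh$ is $\fh$, as they require. They
also fix the mass. The central element $P^2+m^2$ is homogeneous in the degree and
is not a zero divisor, so the correspondence passes to the quotients by it. We
never had to divide by the mass, and $m=0$ is allowed.

\section{Applications}

I will draw three consequences. The first shows that an anomaly does exist,
although it fixes the ordering in \eqref{delta} and not the dimension. The second
provides an infinite set of commuting observables. The third concerns the scalar
product, which is the last step of the Dirac programme.

\subsection*{The operator ordering}

Suppose that we had used a derivation $\delta_\alpha:\cU\to\cE$ with
\begin{equation}
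 \delta_\alpha X=\alpha\,e_\mu[x^\mu,X]+(1-\alpha)\,[x^\mu,X]\,e_\mu
   =\delta X+(1-2\alpha)\,h\,J^\mu e_\mu .
\end{equation}
It has the same classical limit for every $\alpha$, and it differs from $\delta$
only on the generators of rank three. Let $Z$ be the coefficient of the cyclic
word $0101$ in $\frac12\tr X^2$. Then $\widehat Z$ is $s(Z)$ plus a constant.
Generators of rank three enter it only multiplied by $P$, so
$\delta_\alpha\widehat Z$ is the coefficient of $0101$ in
\begin{equation}
 (1-2\alpha)\,h\,e_\mu P_\nu\tr(J^\mu x^\nu)
 =-(1-2\alpha)\,h\,e_\mu P_\nu\tr(F^{\kappa\mu}F_\kappa{}^\nu).
\end{equation}
This coefficient is $2(1-2\alpha)h\,(e_1P_1-e_0P_0)$. Any other element with
symbol $Z$ differs from $\widehat Z$ by a constant and terms linear in the $R$'s.
Of these, only the $R_{\mu\nu}$ contribute terms of the form $eP$, and
$\delta_\alpha R_{\mu\nu}=e_\mu P_\nu-e_\nu P_\mu$ is antisymmetric. So there can
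be no cancellation. \emph{For $\alpha\ne\frac12$ the correspondence fails at rank
four, in every dimension.}

\subsection*{Commuting observables}

Let $\fk=\mathfrak{so}(D+1,\mathbb C)$ be spanned by $t^\mu=\frac12\gamma^\mu$
and their commutators, where $\gamma^\mu$ are Dirac matrices. Then
$[[t^\mu,t^\nu],t^\kappa]=g^{\nu\kappa}t^\mu-g^{\mu\kappa}t^\nu$. We write
$\fk_1$ for the span of the $t^\mu$ and $\fk_0$ for the span of the commutators,
and read these subscripts modulo two. The invariant form with
$(t^\mu,t^\nu)=g^{\mu\nu}$ is the Killing form divided by $2(D-1)$. Substituting
$\lambda t$ for the letters gives
\begin{equation}
 X(\lambda t)=\sum_{n\ge1}\lambda^nX_n,\qquad
 R(a,n)=(a,X_n)\quad\text{for }a\in\fk_n .
\end{equation}
If $I$ is a homogeneous invariant polynomial on $\fk$, the coefficients of
$I(X(\lambda t))$ belong to $\fh$. Pohlmeyer and Rehren built their maximal
abelian subalgebra from invariants of this kind and a Cartan subalgebra of the
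spin. Meusburger and Rehren reported that it remains abelian as far as this could
be checked. We shall prove the following. \emph{For all real $I$, the
coefficients of $I(X(\lambda t))$ are the symbols of Hermitian elements of
$\widehat\fh$ that commute with each other, with $P_\mu$, and with
$P_{[\kappa}R_{\mu\nu]}$.} These elements may differ from \eqref{hat} by
observables of lower order.

We begin with the brackets of the $R(a,n)$. Let $K_0+K_1$ be the Casimir tensor,
with $K_i\in\fk_i\otimes\fk_i$ and $K_1=t^\mu\otimes t_\mu$. Its invariance means
that $[K_i,1\otimes c]=-[K_{i+n},c\otimes1]$ for $c\in\fk_n$. For
$\xi=\lambda t\otimes1$ and $x=1\otimes\zeta t$ we have $\Omega=\lambda\zeta K_1$,
and it follows that
\begin{equation}
 [\Omega,x^\mu]=[r,\xi^\mu+x^\mu],\qquad
 r=\frac{\lambda^2\zeta^2K_0+\lambda\zeta^3K_1}{\zeta^2-\lambda^2}.
\end{equation}
The derivative in \eqref{beta} is therefore a commutator with $r$, and
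\eqref{bracket} becomes
\begin{equation}
 -2[r,X(\xi)]-2[r-\Omega,X(x)]
 =2\sum_{m,n\ge2}\lambda^m\zeta^n\,[K_n,X_{m+n-2}\otimes1].
\end{equation}
Hence $\{R(a,m),R(b,n)\}=2R([a,b],m+n-2)$ for $m,n\ge2$. Now define operators on
$\cU$ by
\begin{equation}\label{modes}
 a_k=\frac{R(a,2-k)}{2h}\quad(k\le0),\qquad
 t^\mu_1=y^\mu+\frac{P^\mu}{2h}.
\end{equation}
Using these brackets, equation \eqref{Xy}, and $J^\mu(t)=(D-1)t^\mu$, we find for
$k\le0$ and $l\le1$ that
\begin{equation}\label{affine}
 [a_k,b_l]=[a,b]_{k+l}-\frac k2\,(D-1)\,(a,b)\,\delta_{k+l,0}.
\end{equation}
Taken for all integers $k,l$, these are the relations of the twisted affine
algebra of $\fk$, with $a_k$ having mode number $k/2$. The level is minus one half
of the Killing form. This is the \emph{critical} level, for every $D$.

Let $\cM$ be the module of this affine algebra induced from $\mathbb C[P]$, on
which $t^\mu_1$ acts as $P^\mu/2h$ and the $a_k$ with $k\ge2$ act as zero. The
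$t^\mu$ generate $\fk$, so $a\mapsto R(a,n)$ is injective. By PBW, we can then
identify $\cM$ with the subalgebra of $\cU$ generated by all $R(a,n)$. Under this
identification the second formula in \eqref{modes} holds as well. Indeed, both
sides agree on $\mathbb C[P]$ and have the same commutators with the non-positive
modes.

Put $\cW=\cM\cap\widehat\fh$. This algebra is closed under Hermitian conjugation
and contains $P_\mu$ and $P_{[\kappa}R_{\mu\nu]}$. The $t_1^\mu$ generate all
positive modes, so $\cW$ consists of those $v\in\cM$ on which the positive modes
act by the same factors as on $1$. Right multiplication by such a $v$ is
therefore an endomorphism of the module $\cM$. Suppose that $T$ is a central
element of the completed enveloping algebra of \eqref{affine}. It acts on $\cM$,
since every vector is annihilated by all sufficiently high modes. Then
$T1\in\cW$, and $T$ commutes with both left and right multiplication by $v\in\cW$.
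So
\begin{equation}
 v\cdot T1=Tv=T1\cdot v ,
\end{equation}
which says that $T1$ lies in the centre of $\cW$.

Such elements $T$ are supplied by two known results. By the theorem of Feigin and
Frenkel, the vacuum module at the critical level contains, for each $I$ of degree
$K$, a vector with leading term $I$ that is annihilated by all non-negative modes.
(For $D=3$ we apply this to the two simple factors of $\fk$.) By a theorem of Li,
modules like $\cM$ are twisted modules of the vacuum vertex algebra. The twisted
vertex operator of that vector then has central coefficients. It is the normally
ordered polynomial $I$ in the currents $\sum_ka_k\lambda^{-k-2}$, plus terms with
fewer than $K$ currents.

Apply these coefficients to $1\in\cM$. Commutators reduce the number of factors.
So in order $K$ we may replace $a_k$ by $R(a,2-k)/2h$ for $k\le1$, and by zero for
$k\ge2$. This replaces the current by $X(\lambda t)/(2h\lambda^4)$. After
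multiplying by $(2h)^K$, we have found elements in the centre of $\cW$ whose
symbols are the coefficients of $I(X(\lambda t))$. The centre is closed under
Hermitian conjugation and these symbols are real, so we may take Hermitian parts.
This proves the claim.

\subsection*{The scalar product}

An algebra with a conjugation need not have any representation in which its real
elements are Hermitian. For $\widehat\fh$ the embedding into $\cU$ provides one.
The generators of rank at least two form a Lie algebra, in which those of rank
greater than $n$ span an ideal. The quotient is finite dimensional. Let $\Gamma_n$
be its simply connected Lie group, with left Haar measure, and let $V_+$ be the
open forward light cone. We take the separable Hilbert space
\begin{equation}
 \mathcal H=L^2(V_+,\dd^DP)\otimes\bigoplus_{n\ge2}L^2(\Gamma_n\times\Gamma_n),
\end{equation}
and as a common invariant domain the finite sums of smooth functions with compact
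support. The $P_\mu$ act by multiplication. The other $R_A$ act as $\ii\hbar$
times the generators of the left regular representation of the first $\Gamma_n$.
Their partners $\bar R_A$, built from $\bar u$, act as $-\ii\hbar$ times those of
the second. All these operators are symmetric and have the required commutators.
So we have commuting Hermitian representations of the two chiral algebras.

Each of them is faithful. A non-zero element of $\cU$ involves only finitely many
$R_A$. For large $n$ it has, by PBW, a non-zero image in the enveloping algebra of
$\Gamma_n$ with coefficients in $\mathbb C[P]$, and this image acts as a non-zero
differential operator.

With $Q_\mu=\ii\hbar\,\partial/\partial P^\mu$, we define the Lorentz generators
\begin{equation}
 L_{\mu\nu}=Q_\mu P_\nu-Q_\nu P_\mu+\tfrac12(R_{\mu\nu}-\bar R_{\mu\nu}).
\end{equation}
Together with $P_\mu$ they generate a unitary representation of the covering group
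of the connected Poincar\'e group, which acts on $V_+$ and by left translations on
the $\Gamma_n$. The energy is positive, and the $R_w$ and $\bar R_w$ are
translation invariant tensors. The spin $P_{[\kappa}L_{\mu\nu]}$ equals
$\frac12P_{[\kappa}(R-\bar R)_{\mu\nu]}$, as it does classically. \emph{Hence, in
every dimension, the quantum invariants have a faithful Hermitian representation
on a separable Hilbert space, which is Poincar\'e covariant and has positive
energy.}

This representation is highly reducible and contains all masses, and I do not
claim that it is the physical one. We saw that the constraints impose no
polynomial relation on the invariants, but they do restrict their values.
Pohlmeyer has proposed to implement this through Casimir elements in a completion
of the algebra. That has not been done here, so no mass spectrum follows. Nor have
we represented $\widehat\fh$ on the Fock states of the usual quantization. What has
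been shown is that the algebra of invariants, its conjugation and Poincar\'e
covariance do not by themselves require a critical dimension.

\section*{Literature}

The problem is the one left open at the end of
\begin{itemize}
\item H.-J. Matschull, \emph{Dirac's Canonical Quantization Programme},
quant-ph/9606031.
\end{itemize}
The invariants, the bracket \eqref{bracket}, the abelian subalgebra, the
completeness of the invariants, and the Casimir elements are due to
\begin{itemize}
\item K. Pohlmeyer, \emph{Phys. Lett.} \textbf{B119} (1982), 100;
\emph{Commun. Math. Phys.} \textbf{163} (1994), 629;
\item K. Pohlmeyer and K.-H. Rehren, \emph{Commun. Math. Phys.} \textbf{105}
(1986), 593; \textbf{114} (1988), 55; \textbf{114} (1988), 177.
\end{itemize}
The closest earlier work is the following. The algebra $\cU$, the derivation
$\delta$ and the definition of $\widehat\fh$ are taken from it. It proves the
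correspondence for positive mass under the quadratic generation hypothesis.
\begin{itemize}
\item C. Meusburger and K.-H. Rehren, \emph{Algebraic quantization of the closed
bosonic string}, \emph{Commun. Math. Phys.} \textbf{237} (2003), 69,
math-ph/0202041.
\end{itemize}
For $D=4$, the quantum relations have been constructed directly up to degree five
in
\begin{itemize}
\item K. Pohlmeyer, \emph{Annalen Phys.} \textbf{8} (1999), 19;
\item G. Handrich and C. Nowak, hep-th/9807231;
\item G. Handrich, C. Paufler, J.B. Tausk and M. Walter,
\emph{Mod. Phys. Lett.} \textbf{A17} (2002), 2611.
\end{itemize}
The hypothesis is neither proved nor used here. Of the next three works, the first
finds that the expected list of generators is incomplete at degree nine, and poses
the representation problem. The second explains why the hypothesis seemed
indispensable. The third studies the generation of $\fr$.
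\begin{itemize}
\item K. Pohlmeyer, hep-th/0603100;
\item D. Bahns and J.D.A. Meinecke, \emph{String quantization and the shuffle Hopf
algebra}, arXiv:1103.0974;
\item N.B. Hansen, \emph{Structure Analysis of the Pohlmeyer-Rehren Lie Algebra
and Adaptations of the Hall Algorithm to Non-Free Graded Lie Algebras},
dissertation, G\"ottingen, 2021.
\end{itemize}
That normal ordering on Fock space does not reproduce the algebra of invariants,
in any dimension, is shown in
\begin{itemize}
\item D. Bahns, \emph{The invariant charges of the Nambu-Goto string and canonical
quantization}, hep-th/0403108.
\end{itemize}
Another route describes $\fh$ by a quasi-Lie bialgebra, to which a general
quantization theorem applies. I therefore claim no priority for the bare existence
of a formal deformation of $\fh$. To my knowledge, that route has not been shown
to give $\ker\delta$, nor the commuting observables or a representation.
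\begin{itemize}
\item M. Bordemann, B. Enriquez and L. Hofer, \emph{A quasi-Lie bialgebra
formulation of the Pohlmeyer-Rehren Poisson algebra}, \emph{Travaux
math\'ematiques} \textbf{17} (2007), 87;
\item B. Enriquez and G. Halbout, \emph{Quantization of quasi-Lie bialgebras},
\emph{J. Amer. Math. Soc.} \textbf{23} (2010), 611.
\end{itemize}
The operator \eqref{C} is modelled on the Casimir operator of a Drinfeld double,
and on the Sugawara operator at the critical level. Obtaining commuting elements by
acting with a centre on an induced module is a standard method for Whittaker
modules and Gaudin models. For this, and for the two theorems on vertex algebras,
see
\begin{itemize}
\item B. Kostant, \emph{Invent. Math.} \textbf{48} (1978), 101;
\item B. Feigin and E. Frenkel, \emph{Int. J. Mod. Phys.} \textbf{A7}, Suppl. 1A
(1992), 197;
\item H. Li, \emph{Local systems of twisted vertex operators, vertex operator
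superalgebras and twisted modules}, \emph{Contemp. Math.} \textbf{193} (1996), 203;
\item B. Feigin, E. Frenkel and V. Toledano Laredo, \emph{Gaudin models with
irregular singularities}, math/0612798;
\item B. Vicedo and C.A.S. Young, \emph{Cyclotomic Gaudin models with irregular
singularities}, arXiv:1611.09059.
\end{itemize}
The facts about iterated integrals and Lie polynomials that we have used are in
\begin{itemize}
\item C. Reutenauer, \emph{Free Lie Algebras}, Clarendon Press, Oxford, 1993.
\end{itemize}

\end{document}
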